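\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=red,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qtn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
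\DeclareMathOperator{\Spec}{Spec}

\title[Torus bundles whose Azumaya algebra extends]{The once-punctured torus bundles whose tautological Azumaya algebra extends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller gave sufficient conditions for the tautological quaternion algebra on a curve of characters of a hyperbolic once-punctured torus bundle to extend to an Azumaya algebra. His conditions depend on which reducible characters lie on the curve and on its field of definition.

We solve this extension problem for canonical components: the algebra extends if and only if the monodromy is conjugate to an odd power of $RL$, $R^2L^2$, $R^4L^4$, $RL^4$ or $R^4L$. In these cases no hyperbolic Dehn filling has a quaternion algebra ramified over an odd prime. In all other cases the orbifold fillings ramify over a set of primes of positive density, which we describe up to a finite set. This proves Miller's analogue of a conjecture of Chinburg, Reid, and Stover. We also show that the sharper form of the conjecture which he proposed is false.
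\end{abstract}

\maketitle

\section{Introduction}

Each hyperbolic Dehn filling of a one-cusped hyperbolic $3$-manifold $M$ has a trace field and a quaternion algebra over that field. Let $S_M$ be the set of rational primes over which at least one of these algebras ramifies. As in \cite{Miller,Rouse2}, orbifold fillings are allowed, and the algebras are the non-invariant ones. All but finitely many of them are specializations of one quaternion algebra $\cA_{k(\widetilde C)}$, the \emph{tautological Azumaya algebra}. It is defined over the function field of the smooth projective model $\widetilde C$ of a canonical component $\fC$ of the $\SL_2(\bbC)$-character variety, where $k$ is the field of definition of $\fC$.

Chinburg, Reid, and Stover \cite{CRS} showed that ramification is confined to finitely many primes when this algebra extends to an Azumaya algebra over $\widetilde C$. For knot complements they related the extension problem to the Alexander polynomial, and they conjectured that $S_M$ is infinite when the algebra does not extend \cite[Conj.~6.7]{CRS}. Rouse proved that $S_M$ is infinite for the knot $7_4$ and for an infinite family of twist knots \cite{Rouse1,Rouse2}.

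Miller \cite{Miller} studied these questions for a hyperbolic once-punctured torus bundle $M$. Let $\Phi\in\SL_2(\bbZ)$ be the monodromy and write
\[
T=\Tr(\Phi),\qquad D=T^2-4,\qquad R=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
A reducible character has the form $\psi+\psi^{-1}$ for a homomorphism $\psi:\pi_1(M)\to\bbC^*$. On a curve containing an irreducible character, it is of Miller's \emph{Type A} if $\psi^2$ is trivial on the fiber, and of his Type B or C otherwise. We never need to separate the last two types, and we call both \emph{Type B}.

Miller's main theorem \cite[Thm.~1.1]{Miller} says that the algebra extends provided that a condition $(\star_1)$ holds if the curve contains a Type A character, and a condition $(\star_2)$ holds if it contains a Type B character. Condition $(\star_1)$ asks that $T-2$ be a square in $k$. Condition $(\star_2)$ asks that $\eta_n-\eta_n^{-1}\in k$, where $\eta_n$ is a root of unity whose order is the exponent of the torsion in $H_1(M,\bbZ)$. He proves a converse under an irreducibility hypothesis which canonical components satisfy. To apply these results one must know $k$ and the reducible characters on the curve. He carries this out for the monodromies $RL^j$ (using \cite{BP}), for $(RL)^j$, and for one further example.

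Our main theorem answers the question for every bundle, in terms of the monodromy alone.

\begin{thm}\label{thm:main}
Let $M$ be a hyperbolic once-punctured torus bundle and let $\fC$ be a canonical component. The following are equivalent.
\begin{enumerate}
\item The tautological Azumaya algebra $\cA_{k(\widetilde C)}$ extends over $\widetilde C$.
\item The set $S_M$ is finite.
\item $S_M\subset\{2\}$.
\item $\Phi$ is conjugate in $\SL_2(\bbZ)$ to an odd power of one of
\[
RL,\qquad R^2L^2,\qquad R^4L^4,\qquad RL^4,\qquad R^4L.
\]
\end{enumerate}
\end{thm}

The implication $(2)\Rightarrow(1)$ is the first statement of \cite[Conj.~8.2]{Miller}, the analogue for these bundles of the conjecture of Chinburg, Reid, and Stover.

There are three steps in the proof. The first is an exact criterion which holds on every curve component. It involves neither the field of definition nor an extra irreducibility hypothesis.

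\begin{thm}\label{thm:criterion}
Let $\fC$ be a curve component of the character variety of $M$ which contains an irreducible character. Then $\cA_{k(\widetilde C)}$ extends over $\widetilde C$ if and only if both of the following hold:
\begin{enumerate}
\item $\fC$ contains no Type B character;
\item $\fC$ contains no Type A character, or $T-2$ is a perfect square.
\end{enumerate}
\end{thm}

In particular Condition $(\star_2)$ is never satisfied when it is needed (Remark \ref{rem:fields}). The second step concerns which reducible characters lie on a canonical component.

\begin{thm}\label{thm:reducibles}
Every canonical component contains a Type A character. If $T>2$ and a canonical component contains no Type B character, then $\Phi$ is conjugate to a power of $R^aL^b$ with $a,b\in\{1,2,4\}$.
\end{thm}

To find Type B characters, we follow an arc of real characters from the Type A character out to an ideal point. There certain traces tend to numbers $2\cos(\pi/n)$, where the integers $n$ are read from the monodromy. We then apply a Galois automorphism to the ideal point and follow the new arc back. Apart from the listed exceptions, one such arc ends at a Type B character.

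The third step determines $S_M$ up to a finite set. Fix a canonical component $\fC$, and let $P_M$ be the set of primes $\ell\nmid 2D$ satisfying at least one of the following:
\begin{enumerate}
\item[(i)] $T+2$ is a square modulo $\ell$ and $T-2$ is not;
\item[(ii)] $-1$ is a power of $\ell$ modulo $m$, where $m$ is the order of the restriction of $\psi$ to the fiber, for some Type B character $\psi+\psi^{-1}$ on $\fC$.
\end{enumerate}
Fillings are described in the basis (stable letter, longitude).

\begin{thm}\label{thm:fillings}
If $\ell\in P_M$, then for all sufficiently large $h$ the quaternion algebra of the $(0,\ell^h)$-filling of $M$ ramifies over $\ell$. Moreover $S_M\setminus P_M$ is finite.
\end{thm}

The second statement of \cite[Conj.~8.2]{Miller} predicts that, when the algebra does not extend, the $(n,0)$-fillings already ramify over infinitely many primes. Theorem \ref{thm:fillings} proves this with the longitude in place of the stable letter. As stated, it is false.

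\begin{thm}\label{thm:counter}
Let $N_{10}$ be the $10$-fold cyclic cover of the figure eight knot complement. Its tautological Azumaya algebra does not extend over a canonical component. However, for all sufficiently large $n$, the quaternion algebra of its $(n,0)$-filling is unramified over every prime other than $2$ and $5$.
\end{thm}

Several ideas below come from earlier work. Studying characters through their restriction to the fiber follows \cite{BLZ,TY}. Smoothness at reducible and dihedral characters is known over $\bbC$ \cite{HP,BLZ,TY}, and we reprove it because we need it integrally. The real arcs leaving the Type A character are closely related to the real solutions of the gluing equations studied by Danciger \cite{Danciger}. Ideal points of these bundles were related to Farey paths in \cite{Segerman}, building on \cite{FH}. The strategy of combining orbifold fillings with irreducibility of cyclotomic specializations is Rouse's \cite{Rouse1,Rouse2}. We also rely on theorems of Heusener--Porti--Su\'arez, Hodgson--Kerckhoff, Cantat, and Dvornicich--Zannier, which are stated where they are used.

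Sections \ref{sec:background} and \ref{sec:fixed} set up the curve of fiber characters. Theorems \ref{thm:criterion} and \ref{thm:reducibles} are proved in Sections \ref{sec:criterion} and \ref{sec:real}, and Theorems \ref{thm:fillings} and \ref{thm:main} in Section \ref{sec:fillings}. Section \ref{sec:examples} contains examples and the proof of Theorem \ref{thm:counter}, and Section \ref{sec:questions} lists what remains open.

\section{Background}\label{sec:background}

\subsection{Once-punctured torus bundles and their fillings}\label{sec:bundles}
Let $F_2=\langle x,y\rangle$ be the fiber group and $\lambda=xyx^{-1}y^{-1}$ the longitude. Choose an automorphism $\phi$ of $F_2$ which fixes $\lambda$ and induces $\Phi$ on $H_1(F_2)=\bbZ^2$. Then
\[
\Gamma=\pi_1(M)=\langle F_2,t\mid twt^{-1}=\phi(w),\ w\in F_2\rangle
\]
has peripheral subgroup $\langle t,\lambda\rangle$. We always assume that $|T|>2$, so $D$ is positive and not a square. The $(p,q)$-filling kills $t^p\lambda^q$, and it is an orbifold with cone order $\gcd(p,q)$.

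Write $I_\gamma$ for the trace function of $\gamma$. For an irreducible representation $\rho$, let $k_\rho$ be the field generated over $\bbQ$ by its traces, and let $\cA_\rho$ be the $k_\rho$-span of its image, which is a quaternion algebra. The holonomy of a hyperbolic filling lifts to a representation $\rho:\Gamma\to\SL_2(\bbC)$ \cite{Culler}. The field $k_\rho$ is a number field, and neither it nor $\cA_\rho$ depends on the lift. The group $\rho(F_2)$ is not virtually solvable, because $\Gamma/F_2$ is cyclic.

A canonical component $\fC$ contains the character $\chi_0$ of a lift of a discrete faithful representation. We use the following standard parts of the hyperbolic Dehn surgery theorem \cite{Thurston,NZ}. The point $\chi_0$ is a smooth point of the character variety, $I_\lambda(\chi_0)=-2$, and $I_\lambda$ is a local coordinate there. All but finitely many fillings are hyperbolic and have a lifted holonomy character on $\fC$. For the $(0,d)$-filling with $d$ large, this character has $I_\lambda=-2\cos(\pi/d)$.

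\subsection{Characters of the fiber}
The character variety of $F_2$ is $\bbA^3=\Spec\bbZ[I_x,I_y,I_{xy}]$. Put $\kappa=I_\lambda$. Primitive elements of $F_2$ with the same class $v\in\bbZ^2$ are conjugate, so they define a trace function $I_v=I_{-v}$. If $u,v$ is a basis of $\bbZ^2$, then $I_u,I_v,I_{u+v}$ generate the coordinate ring, and
\begin{align}
I_{u+v}+I_{u-v}&=I_uI_v,\label{eqn:edge}\\
I_u^2+I_v^2+I_{u+v}^2-I_uI_vI_{u+v}&=\kappa+2.\label{eqn:markov}
\end{align}

The automorphism $\phi^*:\xi\mapsto\xi\circ\phi$ of $\bbA^3$ preserves $\kappa$ and depends only on $\pm\Phi$. Let $\cV\subset\bbA^3$ be its fixed scheme, which is defined over $\bbZ$. Characters of $\Gamma$ restrict to points of $\cV$. A homomorphism $\ep:\bbZ^2\to\{\pm1\}$ with $\ep\circ\Phi=\ep$ acts on $\cV$ by the \emph{sign change} $I_v\mapsto\ep(v)I_v$, and it acts similarly on characters of $\Gamma$.

A character of $F_2$ is reducible exactly when $\kappa=2$. It is then $\xi_\psi=\psi+\psi^{-1}$ for a homomorphism $\psi:\bbZ^2\to\bbC^*$, unique up to inversion. It lies on $\cV$ exactly when $\psi\circ\Phi=\psi^{\pm1}$, in which case the order of $\psi$ divides $T\mp2$.

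\begin{defn}
A point $\xi_\psi$ of $\cV$ is of \emph{Type A} if $\psi^2=1$. If $\psi^2\ne1$, it is of \emph{Type B} when $\psi\circ\Phi=\psi$ and \emph{dihedral} when $\psi\circ\Phi=\psi^{-1}$.
\end{defn}

The Type A points are the images of $o=(2,2,2)$ under the sign changes. If $\psi$ has order $m$, then $\xi_\psi$ generates the field $\bbQ(\eta+\eta^{-1})$, where $\eta$ is a primitive $m$th root of unity, and there is a primitive $v$ with $\psi(v)=\eta$.

\subsection{The Farey strip}\label{sec:strip}
The quadratic form $Q(v)=\det(v,\Phi v)$ is $\Phi$-invariant and has discriminant $D$. Suppose that $T>2$. After a change of basis,
\[
\Phi=R^{a_1}L^{b_1}\cdots R^{a_f}L^{b_f}
\]
with all exponents positive (see \cite[Prop.~2.1]{Gueritaud}). Repeat this word in both directions, and define matrices $W_h$, $h\in\bbZ$, by letting $W_0=I$ and obtaining $W_{h+1}$ from $W_h$ by right multiplication by the next letter. The letter $R$ adds the first column to the second, and $L$ adds the second to the first.

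List the distinct first columns in order as $(v_i)_{i\in\bbZ}$, and the distinct second columns as $(v_i')_{i\in\bbZ}$. These are the two \emph{sides} of the strip. Consecutive vectors on a side form a basis, and $\Phi$ shifts each side. Since each $W_h^{-1}\Phi W_h$ has positive entries, $Q(v_i)>0>Q(v_i')$. From the column operations,
\[
v_{i-1}+v_{i+1}=n_iv_i,
\]
where $n_i-2\ge0$ is the number of letters $R$ between two consecutive letters $L$. So the sequence $(n_i)$ is periodic, and its values greater than $2$ are $a_1+2,\dots,a_f+2$.

The \emph{fan} at $v_i$ consists of the vectors $u_r=rv_i-v_{i-1}$ for $0\le r\le n_i$. Its ends are $u_0=-v_{i-1}$ and $u_{n_i}=v_{i+1}$. Its interior vectors $u_1,\dots,u_{n_i-1}$ lie on the other side. By \eqref{eqn:edge},
\begin{equation}\label{eqn:fan}
I_{u_{r-1}}+I_{u_{r+1}}=I_{v_i}I_{u_r}\qquad(0<r<n_i).
\end{equation}
The same statements hold for the second side, with the $b$'s in place of the $a$'s.

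\subsection{Azumaya algebras and tame symbols}\label{sec:azumaya}
Let $\fC$ be a geometrically irreducible curve component containing an irreducible character, with field of definition $k$. Distinct embeddings of $k$ give distinct conjugates of $\fC$. Hence $\fC$ is birational to its image in the character variety over $\bbQ$, and \emph{the field $k(\widetilde C)$ is generated over $\bbQ$ by the trace functions}. In other words, $k(\widetilde C)=k_\rho$ and $\cA_{k(\widetilde C)}=\cA_\rho$ for a representation $\rho$ whose character is the generic point of $\fC$.

The algebra extends over $\widetilde C$ if and only if its tame symbol in $k(P)^*/k(P)^{*2}$ is trivial at every closed point $P$. The symbol is trivial at ideal points and at irreducible characters; see \cite[Prop.~4.1]{CRS} and \cite[\S2.5]{Miller}. We will only need to compute it for a Hilbert symbol in which one entry is a uniformizer and the other is a unit times a square. It is then the residue class of that unit. Likewise, over a nondyadic local field such a Hilbert symbol is a division algebra exactly when the unit is not a square in the residue field.

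Suppose that $\rho$ is a representation of $\Gamma$ in characteristic zero whose restriction to $F_2$ is absolutely irreducible. Let $k_F$ and $\cA_F$ be the trace field and quaternion algebra of the restriction. For any primitive $v$ with $I_v^2\neq4$ we have \cite[\S3.6]{MR}
\begin{equation}\label{eqn:hilbert}
\cA_F=\left(\frac{I_v^2-4,\ \kappa-2}{k_F}\right).
\end{equation}
By the Skolem--Noether theorem, $\rho(t)=c\tau$ with $\tau\in\cA_F^*$ and $c$ a scalar. Taking determinants gives $c^2\in k_F$. Since $\rho(F_2)$ spans $\cA_F$, it follows that
\begin{equation}\label{eqn:fields}
k_\rho=k_F(c),\qquad \cA_\rho=\cA_F\otimes_{k_F}k_\rho,\qquad \rho(t)^2\in\cA_F.
\end{equation}
If $\Tr\rho(t)\ne0$, then $k_\rho=k_F(\Tr\rho(t))$.

\section{Reducible characters and the fixed curve}\label{sec:fixed}

We begin with a finiteness statement, proved by an argument in the style of \cite{Bowditch}.

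\begin{lem}\label{lem:finite}
On every irreducible curve $C\subset\cV_\bbC$, the function $\kappa:C\to\bbA^1$ is a finite map.
\end{lem}

\begin{proof}
Replacing $\Phi$ by $-\Phi$ if necessary, assume that $T>2$. Suppose that at some place of $\bbC(C)$ the function $\kappa$ is regular but a coordinate has a pole. The vectors of the strip give only finitely many functions $I_v$ on $C$, and these generate its coordinate ring. Choose one with a pole of maximal order $e>0$, say $I_{v_i}$.

By \eqref{eqn:fan}, $I_{u_r}$ is regular for $0<r<n_i$. For such $r$, both $I_{u_{r-1}}$ and $I_{u_{r+1}}$ have poles of order $e$, since otherwise $I_{v_i}^2$ would be the only term of \eqref{eqn:markov} with a pole of order $2e$. Thus $n_i=2$ and $I_{v_{i+1}}$ has a pole of order $e$. Repeating the argument shows that every $n_i$ equals $2$, which is false.
\end{proof}

Next we describe $\cV$ near the points with $\kappa=2$.

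\begin{lem}\label{lem:local}
\begin{enumerate}
\item The map $\kappa:\cV\to\bbA^1_\bbZ$ is \'etale at every Type B or dihedral point. It is also \'etale at the reduction of a Type B point modulo a prime over $\ell\nmid 2(T-2)$.
\item Over $\bbZ[1/2D]$, the completion of $\cV$ along a Type A point $\ep o$ has coordinate ring $\bbZ[1/2D][[s]]$, where
\[
\kappa=2+Ds^2,\qquad \ep(v)I_v=2+Q(v)s+O(s^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\alpha=\psi(x)$ and $\beta=\psi(y)$. Up to sign, the partial derivatives of $\kappa$ at $\xi_\psi$ are the pairwise products of $\alpha-\alpha^{-1}$, $\beta-\beta^{-1}$ and $\alpha\beta-(\alpha\beta)^{-1}$. Since $\psi^2\neq1$, at least two of these three numbers are nonzero. So $\kappa$ is smooth at $\xi_\psi$, and $(\alpha,\beta)$ are \'etale coordinates on the surface $\kappa=2$. In these coordinates the differential of $\phi^*$ along the surface is conjugate to the transpose of $\pm\Phi$, so $\det(1-d\phi^*)=2\mp T\ne0$. The graph of $\phi^*$ is therefore transverse to the diagonal, relative to $\kappa$, which gives \'etaleness. For a Type B point and $\ell\nmid2(T-2)$, the order of $\psi$ is prime to $\ell$, and the same computation applies in characteristic $\ell$.

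(2) We may assume that $\ep=1$. Linearizing \eqref{eqn:edge} at $o$ gives the parallelogram law. So the tangent space of $\bbA^3$ at $o$ is the module of binary quadratic forms, and $dI_v$ is evaluation at $v$. The quadratic part of $\kappa-2$ is the discriminant, and $d\phi^*$ is composition with $\Phi$. The characteristic polynomial of $d\phi^*$ is $(X-1)(X^2-(T^2-2)X+1)$, whose second factor equals $-D$ at $X=1$. Over $\bbZ[1/2D]$ the tangent space thus splits into the line spanned by $Q$ and a complement $W$ on which $d\phi^*-1$ is invertible.

By the implicit function theorem, the $W$-component of the fixed point equation has a unique solution $\xi(s)=o+sQ+w(s)$ with $w(s)\in s^2W[[s]]$. Then $\phi^*\xi(s)=\xi(s)+\delta(s)Q$ with $\delta=O(s^2)$. Invariance of $\kappa$ gives $\delta(s)\cdot(2Ds+O(s^2))=0$, so $\delta=0$. Finally $\kappa=2+Ds^2(1+O(s))$, and we absorb a square root of the last factor into $s$.
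\end{proof}

The next lemma recovers the trace of the stable letter from the fiber.

\begin{lem}\label{lem:theta}
There is a polynomial $\Theta\in\bbZ[I_x,I_y,I_{xy}]$ with the following properties.
\begin{enumerate}
\item If $\rho$ is an absolutely irreducible representation of $F_2$ with character $\xi$, and $g\in\GL_2$ satisfies $g\rho(w)g^{-1}=\rho(\phi(w))$ for all $w\in F_2$, then $\Theta(\xi)=\Tr(g)^2/\det(g)$.
\item $\Theta$ equals $T+2$ at Type A points, $4$ at Type B points, and $0$ at dihedral points.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cH$ be the quotient of the group algebra of $F_2$ over $\bbZ[I_x,I_y,I_{xy}]$ by the relations $w+w^{-1}=I_w$. In $\cH$ we have
\[
xy+yx=I_yx+I_xy+I_{xy}-I_xI_y.
\]
So $1,x,y,xy$ span $\cH$. They are a basis, because they are independent in a generic representation. Let $\Theta$ be the trace of the matrix expressing $1,\phi(x),\phi(y),\phi(xy)$ in this basis. At a point $\xi$ of $\cV$, the map $\phi$ induces an algebra automorphism of the specialization $\cH_\xi$, with trace $\Theta(\xi)$. In (1), this automorphism is conjugation by $g$ on $2\times2$ matrices, which has trace $\Tr(g)\Tr(g^{-1})$.

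At $o$, the elements $x-1$ and $y-1$ square to zero and anticommute. So $\cH_o$ is an exterior algebra, and the graded pieces of its radical filtration are $\bbC$, $H_1(F_2,\bbC)$ and $\bigwedge^2H_1(F_2,\bbC)$. The trace is $1+T+1$. The other Type A points follow by a sign change.

Now let $\xi=\xi_\psi$ with $\psi^2\ne1$. We may assume that $I_x^2\ne4$. The map $(\psi,\psi^{-1}):\cH_\xi\to\bbC\times\bbC$ is onto, and its kernel $J$ has dimension two. Put $\omega=xy-yx\in J$. The coefficients of $(y,xy)$ in $\omega$ and $x\omega$ are $(-I_x,2)$ and $(-2,I_x)$, so $\omega$ and $x\omega$ span $J$. The identities $\omega x=x^{-1}\omega$ and $\omega^2=\kappa-2=0$ give $J^2=0$. Hence $J$ is the radical, and it is free of rank one over $\cH_\xi/J$, with generator $\omega(yx)^{-1}=\lambda-1$. As $\phi$ fixes $\lambda$, the number $\Theta(\xi)$ is twice the trace of $\phi$ on $\bbC\times\bbC$. This action is trivial at a Type B point and exchanges the factors at a dihedral point.
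\end{proof}

\begin{lem}\label{lem:restriction}
Let $\fC$ be a curve component containing an irreducible character. Then $I_t^2=\Theta$ on $\fC$, and restriction to $F_2$ is a finite map from $\fC$ onto a curve $C\subset\cV_\bbC$. The characters of Type A and of Type B on $\fC$ are exactly those lying over points of the same type.
\end{lem}

\begin{proof}
Suppose that $\rho$ is irreducible and $\rho|_{F_2}$ is reducible. The set of $F_2$-invariant lines is preserved by $\Gamma$. It is neither a single line nor the set of all lines, so it consists of two lines, which $t$ exchanges. Thus $\rho$ lies over a dihedral point, and there are finitely many such characters. Since a reducible character lies over a point of Type A or B, this proves the last assertion.

It also shows that the generic character on $\fC$ is irreducible on $F_2$, so $I_t^2=\Theta$ by Lemma \ref{lem:theta}(1). The proof of that statement did not use that $\phi$ fixes $\lambda$. So it also shows that $I_{xt}^2$, $I_{yt}^2$ and $I_{xyt}^2$ are polynomials in $I_x,I_y,I_{xy}$ on $\fC$. These six traces and $I_t$ generate the coordinate ring of $\fC$, so the map is finite.
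\end{proof}

\section{The proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Section \ref{sec:azumaya}, we need only compute the tame symbol at a point $P\in\widetilde C$ over a reducible character. Let $\xi$ be the image of $P$ in $\cV_\bbQ$. It is of Type A or B, so it is a regular point by Lemma \ref{lem:local}, and $\Theta(\xi)\neq0$. Apply Section \ref{sec:azumaya} to the generic character of $\fC$. We find that $k_F$ is the function field of the component of $\cV_\bbQ$ through $\xi$, that $k(\widetilde C)=k_F(\sqrt\Theta)$, and that the algebra is given by the symbol \eqref{eqn:hilbert}.

Suppose that $\xi=\xi_\psi$ is of Type B. The completion of $k_F$ at $\xi$ is
\begin{equation}\label{eqn:complB}
\bbQ(\eta+\eta^{-1})((\kappa-2)),
\end{equation}
where $\eta\neq\pm1$ generates the image of $\psi$. Since $\Theta(\xi)=4$, the function $\Theta$ is a square in this field. So \eqref{eqn:complB} is also the completion of $k(\widetilde C)$ at $P$. Choose $v$ with $\psi(v)=\eta$. The tame symbol is the class of $(\eta-\eta^{-1})^2$. This is a negative element of a totally real field, so the symbol is nontrivial.

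Suppose that $\xi$ is of Type A. The completion of $k_F$ is $\bbQ((s))$, and $\Theta(\xi)=T+2$. So the completion of $k(\widetilde C)$ at $P$ is
\begin{equation}\label{eqn:complA}
\bbQ(\sqrt{T+2})((s)).
\end{equation}
Here $I_v^2-4=4Q(v)s+O(s^2)$ is a uniformizer and $\kappa-2=Ds^2$. The tame symbol is the class of $D$, which equals that of $T-2$. It is trivial exactly when $T-2$ or $(T-2)(T+2)$ is a rational square, and the latter never is.
\end{proof}

\begin{rem}\label{rem:fields}
The field $k$ embeds in the completions \eqref{eqn:complB} and \eqref{eqn:complA}. If $\fC$ has a Type B character, then $k$ is totally real, so $(\star_2)$ fails. If $\fC$ has a Type A character, then $k\subset\bbQ(\sqrt{T+2})$, so $(\star_1)$ says only that $T-2$ is a perfect square. By Theorem \ref{thm:reducibles}, this containment holds for every canonical component.
\end{rem}

\section{Real characters and the canonical component}\label{sec:real}

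In this section and the next, $\fC$ is a canonical component and $C\subset\cV_\bbC$ is its image.

\subsection{Type A characters}
The existence statement below is due to Heusener, Porti, and Su\'arez \cite{HPS}; for the behavior at small angles see also \cite{Kojima}. The smoothness statement is the local rigidity theorem of Hodgson and Kerckhoff \cite{HK}.

\begin{thm}[\cite{HPS,HK}]\label{thm:cone}
The $(0,1)$-filling of $M$ carries a continuous family of hyperbolic cone structures, singular along the core, whose cone angle $\alpha$ ranges over $(0,2\pi)$. The family tends to the complete structure on $M$ as $\alpha\to0$. The holonomy character of each of these structures is a smooth point of the character variety of $M$.
\end{thm}

\begin{prop}\label{prop:typeA}
The curve $C$ contains a Type A point, and it is defined over $\bbQ$.
\end{prop}

\begin{proof}
Lift the holonomies of Theorem \ref{thm:cone} to representations $\rho_\alpha$ whose characters form a path starting at $\chi_0$. The path lies in the smooth locus, so it stays on $\fC$. Along it, $\kappa=-2\cos(\alpha/2)$. By Lemma \ref{lem:finite}, the restrictions to $F_2$ accumulate at a point $\xi\in C$ with $\kappa=2$ as $\alpha\to2\pi$.

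Suppose that $\xi$ is not of Type A. Then $\xi$ is real, $\kappa$ is a local coordinate on $\cV$ at $\xi$, and $I_v(\xi)^2<4$ for some $v$. So for some $\alpha<2\pi$ the character of $\rho_\alpha|_{F_2}$ is real, with $I_v^2<4$ and $\kappa<2$. By \eqref{eqn:hilbert}, $\rho_\alpha(F_2)$ is conjugate to an irreducible subgroup of $\mathrm{SU}(2)$. It has a unique fixed point in $\mathbb{H}^3$, which $\rho_\alpha(t)$ must also fix. But $\rho_\alpha(t)$ translates along the singular axis by the length of the core. This contradiction shows that $\xi$ is of Type A.

A Type A point is a smooth rational point of $\cV$, so the unique component through it is defined over $\bbQ$.
\end{proof}

\subsection{Rays}
We use the following part of a theorem of Cantat.

\begin{thm}[{\cite[Thm.~1.2]{Cantat}}]\label{thm:cantat}
Every point of $\cV(\bbC)$ at which $\kappa$ is real and at least $2$ has real coordinates.
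\end{thm}

Let $\overline C$ be the smooth projective model of $C$. A \emph{ray} is a connected component of $\kappa^{-1}((2,\infty))$ in $\overline C(\bbC)$.

\begin{lem}\label{lem:rays}
The function $\kappa$ maps each ray homeomorphically onto $(2,\infty)$, and its poles on $\overline C$ have order at most two.
\end{lem}

\begin{proof}
By Theorem \ref{thm:cantat}, the rays lie in the closed $1$-manifold $\overline C(\bbR)$. At a point over $(2,\infty)$ with ramification index $e$, there are $2e$ arcs of $\kappa^{-1}((2,\infty))$ issuing from the point. At a pole of order $e$ there are $e$ such arcs. In both cases the number of arcs is at most two.
\end{proof}

By Lemma \ref{lem:finite}, each ray has a \emph{starting point} on $C$ with $\kappa=2$. The rays correspond bijectively to the embeddings $\bbQ(C)\to\Qbar((\kappa^{-1/2}))$ over $\bbQ(\kappa)$. Indeed, the series defining such an embedding converge for large $\kappa$, and we evaluate them with $\kappa^{1/2}>0$. Acting on coefficients, $\Gal(\Qbar/\bbQ)$ therefore permutes the rays. If a function in $\bbQ(C)$ is asymptotic to $c\kappa^e$ along a ray $\beta$, then it is asymptotic to $\sigma(c)\kappa^e$ along $\sigma\beta$.

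For the rest of this section assume that $T>2$, and use the notation of Section \ref{sec:strip}. After a sign change we may assume that $o\in C$. By Lemma \ref{lem:local}(2), exactly two rays start at $o$. Let $\beta$ be the one with $s<0$, and $\beta'$ the one with $s>0$.

\begin{lem}\label{lem:limit}
Along $\beta$ we have $0<I_{v_i}<2<I_{v'_i}$ for all $i$. As $\kappa\to\infty$,
\[
I_{v_i}\to2\cos(\pi/n_i),\qquad I_{v_{i+1}-v_i}\sim\kappa^{1/2}.
\]
The same holds along $\beta'$ with the two sides exchanged.
\end{lem}

\begin{proof}
Only finitely many functions are involved. The inequalities hold near $o$ because $Q(v_i)>0>Q(v_i')$. Consider the first point of $\beta$ at which one of them fails, so that all of them hold weakly there.

Suppose that $I_v=2$ for a vector $v$ on either side. By \eqref{eqn:fan}, the traces in the fan at $v$ form an arithmetic progression. Its two ends lie weakly on one side of $2$, and its interior terms lie weakly on the other. So all its terms equal $2$, and \eqref{eqn:markov} gives $\kappa=2$, a contradiction.

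Suppose that $I_{v_i}=0$. Then $I_{u_0}+I_{u_2}=0$, so both terms vanish. Hence $u_2$ is not an interior vector, which means that $n_i=2$ and $I_{v_{i+1}}=0$. By induction every $n_i$ equals $2$, again a contradiction. This proves the inequalities.

In the fan at $v_i$, Equation \eqref{eqn:markov} now gives $I_{u_1}\sim\kappa^{1/2}$, where $u_1=v_i-v_{i-1}$. The bounded algebraic function $I_{v_i}$ has a limit $2\cos\theta$ with $0\le\theta\le\pi/2$. By \eqref{eqn:fan}, $I_{u_r}/I_{u_1}$ tends to $\sin(r\theta)/\sin\theta$, which is read as $r$ if $\theta=0$. This limit is zero for $r=n_i$ and nonnegative for $0<r<n_i$. So $n_i\theta$ is a positive multiple of $\pi$. If it were at least $2\pi$, then the least $r$ with $r\theta>\pi$ would have $r<n_i$ and $\sin(r\theta)<0$. Thus $\theta=\pi/n_i$.
\end{proof}

\begin{lem}\label{lem:sign}
Suppose that far out along some ray we have $|I_{v_i}|<2$ for all $i$, and $I_{v_{i+1}-v_i}\to+\infty$ for all $i$. Then the starting point of the ray is not dihedral.
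\end{lem}

\begin{proof}
A point of the ray is a real character with $\kappa>2$, so it comes from an irreducible representation $\rho:F_2\to\SL_2(\bbR)$. There is $g\in\GL_2(\bbR)$ conjugating $\rho$ to $\rho\circ\phi$. It commutes with the hyperbolic element $\rho(\lambda)$, so it has real eigenvalues. By Lemma \ref{lem:theta}, $\Theta\ge4$ if $\det g>0$, and $\Theta\le0$ if $\det g<0$. By continuity, the same alternative holds on the whole ray. Since $\Theta=0$ at a dihedral point, it suffices to show that $\det g>0$ when $\kappa$ is large.

Write an elliptic element of $\SL_2(\bbR)$ as $A=\cos\theta_A+\sin\theta_A\,J_A$, with $0<\theta_A<\pi$. Here $J_A$ lies on the two-sheeted hyperboloid of real matrices with trace $0$ and determinant $1$. Conjugation by an element of $\GL_2(\bbR)$ preserves each sheet if and only if its determinant is positive. For elliptic $A$ and $B$,
\[
\Tr(A^{-1}B)-\Tr(AB)=-2\sin\theta_A\sin\theta_B\Tr(J_AJ_B),
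\]
and this is positive exactly when $J_A$ and $J_B$ lie on the same sheet.

The primitive elements of class $v_i$ are all conjugate in $F_2$, so their images under $\rho$ determine one sheet. For large $\kappa$, Equation \eqref{eqn:edge} gives $I_{v_{i+1}-v_i}>I_{v_{i+1}+v_i}$. So the sheet is the same for all $i$. Since $\Phi$ shifts the sequence $(v_i)$, conjugation by $g$ preserves this sheet, and $\det g>0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:reducibles}}

\begin{proof}
The first statement follows from Proposition \ref{prop:typeA} and Lemma \ref{lem:restriction}. For the second, assume that $C$ has no Type B point, and let $\sigma\in\Gal(\Qbar/\bbQ)$. By Lemma \ref{lem:limit}, along $\sigma\beta$ we have
\begin{equation}\label{eqn:conjugate}
I_{v_i}\to\sigma\bigl(2\cos(\pi/n_i)\bigr)\in(-2,2),\qquad I_{v_{i+1}-v_i}\sim\kappa^{1/2}.
\end{equation}
By Lemma \ref{lem:sign}, the starting point of $\sigma\beta$ is not dihedral. It is therefore a Type A point $\ep o$, and $\sigma\beta$ is either $\ep\beta$ or $\ep\beta'$. The function $I_{v_{i+1}-v_i}$ is bounded along $\ep\beta'$, so $\sigma\beta=\ep\beta$.

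Comparing \eqref{eqn:conjugate} with Lemma \ref{lem:limit} gives $\ep(v_{i+1}-v_i)=1$ for all $i$. So $\ep(v_i)$ is independent of $i$. Thus $\sigma$ multiplies all the numbers $2\cos(\pi/n_i)$ by one and the same sign. As $\sigma$ was arbitrary,
\[
4\cos(\pi/n_i)\cos(\pi/n_{i'})\in\bbZ\qquad\text{for all }i,i'.
\]
Taking $i=i'$ shows that $n_i\in\{2,3,4,6\}$, with $2\cos(\pi/n_i)$ equal to $0,1,\sqrt2,\sqrt3$ respectively. Taking $i\neq i'$ shows that at most one of the values $3,4,6$ occurs. Hence $a_1=\dots=a_f\in\{1,2,4\}$. The same argument for $\beta'$ gives $b_1=\dots=b_f\in\{1,2,4\}$.
\end{proof}

\section{Dehn fillings}\label{sec:fillings}

\subsection{Necessary conditions for ramification}
Congruences between algebraic points are taken with respect to an embedding $\Qbar\to\Qbar_\ell$ which induces the place under discussion.

\begin{lem}\label{lem:residual}
Let $\rho:\Gamma\to\SL_2(\bbC)$ have algebraic traces, and suppose that its restriction to $F_2$ is irreducible, with character $\xi$. Suppose that $\cA_\rho$ ramifies at a place $\mathfrak l$ whose residue field $\bbF$ has odd characteristic $\ell$. Then the traces are integral at $\mathfrak l$, and one of the following holds.
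\begin{enumerate}
\item[(a)] $T+2$ is a square in $\bbF$, and $T-2$ is not a nonzero square in $\bbF$.
\item[(b)] $I_t^2\equiv4$, and $\xi$ is congruent to a Type B point $\xi_\psi$ for which the order of $\psi$ divides $|\bbF|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\rho(\Gamma)$ lies in the maximal order of the local division algebra. Reducing modulo the maximal ideal gives a homomorphism $\bar\psi$ from $\Gamma$ to the norm one group of the quadratic extension of $\bbF$, with $\Tr\rho\equiv\bar\psi+\bar\psi^{-1}$. This group has order $|\bbF|+1$. Let $\psi$ be the Teichm\"uller lift of $\bar\psi|_{F_2}$. Then $\psi\circ\Phi=\psi$ and $\xi\equiv\xi_\psi$, so $I_t^2=\Theta(\xi)\equiv\Theta(\xi_\psi)$.

If $\psi^2\ne1$, we obtain (b). If $\psi^2=1$, then $I_t^2\equiv T+2$ and $I_t^2-4\equiv T-2$. If the latter were a nonzero square in $\bbF$, then $\rho(t)$ would have distinct eigenvalues in the local field, by Hensel's lemma. This is impossible in a division algebra, so (a) holds.
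\end{proof}

\begin{prop}\label{prop:five}
If $\Phi=\Phi_0^j$ with $j$ odd and $\Phi_0$ one of the five matrices in Theorem \ref{thm:main}, then $S_M\subset\{2\}$.
\end{prop}

\begin{proof}
Suppose first that $j=1$, so $\Phi=R^aL^b$. Let $\rho$ be any representation with algebraic traces such that $\rho(F_2)$ is not virtually solvable, and suppose that $\cA_\rho$ ramifies over an odd prime. Since $T-2=ab\in\{1,4,16\}$, case (a) of Lemma \ref{lem:residual} is impossible.

In case (b), $\psi$ factors through $\bbZ^2/(\Phi-1)\bbZ^2\cong\bbZ/a\oplus\bbZ/b$, so it has order $4$. The sign change $\ep=\psi^2$ satisfies $\ep\psi=\psi^{-1}$, so it fixes $\xi_\psi$. Then $\xi$ and $\ep\xi$ are points of $\cV$ with the same reduction and the same value of $\kappa$. By Lemma \ref{lem:local}(1), they are equal. So some matrix conjugates $\rho|_{F_2}$ to its twist by $\ep$. This matrix is not scalar and centralizes $\rho(\ker\ep)$, which is therefore abelian. This contradicts our assumption on $\rho(F_2)$.

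For general $j$, let $\Gamma_0=\langle F_2,t_0\rangle$ be the group of the bundle with monodromy $\Phi_0$, and identify $\Gamma$ with $\langle F_2,t_0^j\rangle$. Conjugation by $t_0$ fixes the peripheral subgroup of $\Gamma$ pointwise. So it induces an automorphism of the group of any hyperbolic filling of $M$. By Mostow rigidity, this automorphism is induced by a unique isometry $g$, and $g^j$ is the holonomy of $t_0^j$. Since $j$ is odd, $g$ preserves orientation.

The holonomy thus extends to a homomorphism $\Gamma_0\to\PSL_2(\bbC)$. The obstruction to lifting it lies in $H^2(\Gamma_0,\bbZ/2)$ and vanishes on the subgroup $\Gamma$ of odd index, so it vanishes. Let $\rho_0$ be a lift, and write $\rho_0(t_0)=c\tau$ as in \eqref{eqn:fields}. Since $k_F(c^j)=k_F(c)$, the representations $\rho_0$ and $\rho_0|_\Gamma$ have the same trace field and quaternion algebra. The first case applies to $\rho_0$.
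\end{proof}

\subsection{Longitudinal fillings}
We will construct ramified $\ell$-adic points of $C$, and we need to know that they are Galois conjugate to holonomy characters. For this we use the cyclotomic Hilbert irreducibility theorem of Dvornicich and Zannier.

\begin{thm}[\cite{DZ}, {\cite[Thm.~2.1]{Zannier}}]\label{thm:DZ}
Let $E$ be a geometrically irreducible curve and $z$ a nonconstant rational function on $E$, both defined over a number field. Suppose that $z$ is not a proper power in $\Qbar(E)$. Then for all but finitely many roots of unity $\zeta$, the points of $z^{-1}(\zeta)$ are conjugate over that number field.
\end{thm}

By Kummer theory, the hypothesis on $z$ is the condition (PB) of \cite{Zannier}.

Fix a prime $\ell\nmid2D$, and put $d=\ell^h$ and $\kappa_d=-2\cos(\pi/d)$. Then $\kappa_d=\zeta+\zeta^{-1}$, where $\zeta=-e^{\pi i/d}$ is a primitive $d$th root of unity. In particular $\ell$ is totally ramified in $\bbQ(\kappa_d)$, and $\kappa_d-2$ is a uniformizer at the prime over $\ell$.

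\begin{lem}\label{lem:orbit}
For all large $h$, the points of $C$ with $\kappa=\kappa_d$ are Galois conjugate over $\bbQ$.
\end{lem}

\begin{proof}
By Section \ref{sec:bundles}, $\kappa+2$ has a simple zero on $\fC$, and hence on $\overline C$. So the equation $z+z^{-1}=\kappa$ defines a geometrically irreducible double cover $E\to\overline C$. By Lemma \ref{lem:rays}, the zeros of $z$ have order at most two. Thus either $z$ is not a proper power in $\Qbar(E)$, or $z=z_1^2$ where $z_1$ is not a proper power. Every point of $C$ with $\kappa=\kappa_d$ lies under a point with $z=\zeta$, so in the first case Theorem \ref{thm:DZ} finishes the proof.

In the second case, the covering involution sends $z_1$ to $\pm z_1^{-1}$. The plus sign would make $\kappa+2=(z_1+z_1^{-1})^2$ a square on $\overline C$, which is impossible. So $g=(z_1-z_1^{-1})/\sqrt D$ lies in $\Qbar(C)$, and $Dg^2=\kappa-2$. At a Type A point, the expansion of $g$ is $\pm s$. This has rational coefficients, so $g\in\bbQ(C)$.

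For large $h$, the two values $g=\pm\sqrt{(\kappa_d-2)/D}$ divide our points into two sets. By Theorem \ref{thm:DZ} for $z_1$, each set lies in a single Galois orbit. The number $(\kappa_d-2)/D$ is not a square in $\bbQ(\kappa_d)$, because it is a uniformizer over $\ell$. So some automorphism fixing $\kappa_d$ exchanges the two sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fillings}]
Let $\ell\in P_M$, let $h$ be large, and fix an embedding $\Qbar\to\Qbar_\ell$. We claim that there are a finite extension $K/\bbQ_\ell$ and a point $\xi'\in C(K)$ with the following three properties: $\kappa(\xi')=\kappa_d$, the number $\Theta(\xi')$ is a nonzero square in $K$, and the symbol \eqref{eqn:hilbert} at $\xi'$ is a division algebra over $K$.

Suppose that $\ell$ satisfies (i). By Proposition \ref{prop:typeA}, $C$ contains a Type A point. The series of Lemma \ref{lem:local}(2) at this point have coefficients in $\bbZ_\ell$ and satisfy the equations of $C$. Let $K=\bbQ_\ell(\kappa_d,s_0)$, where $Ds_0^2=\kappa_d-2$. This field is totally ramified over $\bbQ_\ell$, with uniformizer $s_0$. Let $\xi'$ be the value of the series at $s_0$. Then $\Theta(\xi')\equiv T+2$ is the square of a unit. Since $\ell\nmid D$, there is a primitive $v$ with $\ell\nmid Q(v)$. For this $v$, the number $I_v^2-4=4Q(v)s_0+O(s_0^2)$ is a uniformizer. Also $\kappa-2=Ds_0^2$, and $D$ is not a square modulo $\ell$. So the symbol is a division algebra.

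Suppose that $\ell$ satisfies (ii), for the Type B point $\xi_\psi\in C$. Let $\eta=\psi(v)$ have order $m$. By Lemma \ref{lem:local}(1), the branch of $C$ at $\xi_\psi$ is given by power series in $\kappa-2$ with coefficients in $\bbZ_\ell[\eta+\eta^{-1}]$. Let $\xi'$ be their value at $\kappa=\kappa_d$, over the field $K=\bbQ_\ell(\eta+\eta^{-1},\kappa_d)$. Then $\Theta(\xi')\equiv4$ is the square of a unit, and $\kappa-2$ is a uniformizer. The residue field of $K$ is $\bbF_\ell(\eta+\eta^{-1})$. It does not contain $\eta$, because a power of Frobenius sends $\eta$ to $\eta^{-1}$. So $I_v^2-4\equiv(\eta-\eta^{-1})^2$ is a nonsquare unit. This proves the claim.

The point $\xi'$ is algebraic, since $\kappa$ has finite fibers. Let $\rho$ be a lifted holonomy of the $(0,d)$-filling with character on $\fC$. By Lemma \ref{lem:orbit}, its restriction to $F_2$ has character conjugate to $\xi'$. This gives an embedding $k_F\to K$, which extends to $k_\rho=k_F(\sqrt\Theta)$. Then $\cA_\rho\otimes_{k_\rho}K$ is a division algebra, so $\cA_\rho$ ramifies at the induced place over $\ell$.

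It remains to show that $S_M\setminus P_M$ is finite. The finitely many fillings with no lifted character on $\fC$ contribute finitely many primes. Consider any other filling, with fiber character $\xi\in C$, and suppose that its algebra ramifies over $\ell\nmid2D$. Apply Lemma \ref{lem:residual}. In case (a), $T-2$ is not a square in $\bbF$. So it is not a square modulo $\ell$, and $[\bbF:\bbF_\ell]$ is odd. Hence $T+2$ is a square modulo $\ell$, and (i) holds.

In case (b), Lemma \ref{lem:local}(1) and Hensel's lemma show that $\xi$ is a smooth point of $\cV$, and that it is a value of the power series defining the branch through $\xi_\psi$. So the only component through $\xi$ contains $\xi_\psi$, that is, $\xi_\psi\in C$. Since the order of $\psi$ divides $|\bbF|+1$, condition (ii) holds.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}
$(1)\Rightarrow(4)$. By Theorems \ref{thm:criterion} and \ref{thm:reducibles}, $T-2$ is a perfect square and $\fC$ has no Type B character. In particular $T>2$, and $\Phi$ is conjugate to $\Phi_0^j$, where $\Phi_0=R^aL^b$ with $a,b\in\{1,2,4\}$. If $j$ were even, then $T-2=\Tr(\Phi_0^{j/2})^2-4$ would not be a square. So $j$ is odd. Let $\mu$ be an eigenvalue of $\Phi_0$. Then
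\[
T-2=(\mu+\mu^{-1}-2)\Bigl(\sum_{|i|\le(j-1)/2}\mu^i\Bigr)^2,
\]
where the sum is a nonzero integer and $\mu+\mu^{-1}-2=ab$. Hence $ab$ is a square, which leaves the five listed matrices.

$(4)\Rightarrow(3)$ is Proposition \ref{prop:five}, and $(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. Suppose that the algebra does not extend. By Theorem \ref{thm:criterion}, either $\fC$ has a Type B character or $T-2$ is not a perfect square. In the first case, $P_M$ contains almost all primes congruent to $-1$ modulo some $m$. In the second case, $T-2$ is not a square in $\bbQ(\sqrt{T+2})$, so the primes satisfying (i) have density at least $1/4$. In both cases $P_M$ has positive density, and $P_M\subset S_M$ by Theorem \ref{thm:fillings}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two sets of ramified primes}

\begin{ex}
Let $\Phi=RL^2$, so $T=4$. There are no Type B points, since $T-2=2$. Condition (i) says that $6$ is a square modulo $\ell$ and $2$ is not. So $S_M$ contains every prime $\ell\equiv\pm5\pmod{24}$, and only finitely many others.
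\end{ex}

\begin{ex}
Let $\Phi=R^3L^3$, so $T-2=9$ and condition (i) never holds. By Theorem \ref{thm:reducibles}, a canonical component contains a Type B character. It has $m=3$, because $\bbZ^2/(\Phi-1)\bbZ^2\cong(\bbZ/3)^2$. So $S_M$ contains every odd prime $\ell\equiv2\pmod3$, and only finitely many others.
\end{ex}

\subsection{Cyclic covers of the figure eight knot}
Let $N_1$ be the figure eight knot complement, with monodromy $RL$ and stable letter $t$. As in \cite{Miller}, its $j$-fold cyclic cover $N_j$ has group $\langle F_2,t^j\rangle$ and stable letter $t^j$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $(RL)^{10}$ the number $T-2$ is not a square, so the algebra does not extend; this is also a case of \cite[Thm.~1.5]{Miller}. For large $n$, let $\rho$ be a lifted holonomy of the $(10n,0)$-filling of $N_1$. The $(n,0)$-filling of $N_{10}$ covers this orbifold, so its holonomy is the restriction of $\rho$. By \eqref{eqn:fields}, the restrictions of $\rho$ to $\pi_1(N_{10})$ and to $\pi_1(N_2)$ both have trace field $k_F$ and quaternion algebra $\cA_F$.

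The eigenvalues of $\rho(t^2)$ are primitive roots of unity of order $10n$. So $k_F$ contains $2\cos(2\pi/10n)$, and hence $\sqrt5$. Suppose that $\cA_F$ ramifies over a prime $\ell\neq2,5$, and apply Lemma \ref{lem:residual} to $N_2$. This bundle has $T=7$ and stable letter $t^2$. Case (a) is impossible, because $T-2=5$ is a nonzero square in the residue field. Case (b) is impossible, because the reductions of the eigenvalues of $\rho(t^2)$ have order divisible by $5$, and so are not $\pm1$.
\end{proof}

\section{Some final remarks}\label{sec:questions}

The fillings in Theorem \ref{thm:fillings} are orbifolds. These are allowed in the definition of $S_M$ and in \cite[Conj.~8.2]{Miller}, but one would like to do without them, and we have not been able to. The difficulty is Lemma \ref{lem:orbit}. For coprime $(p,q)$, its analogue would be an irreducibility statement for reciprocal lacunary polynomials, to which Theorem \ref{thm:DZ} does not apply.

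\begin{qtn}
If $\Phi$ is not one of the monodromies in Theorem \ref{thm:main}, do the quaternion algebras of the \emph{manifold} fillings of $M$ ramify over infinitely many primes?
\end{qtn}

We also do not prove the original conjecture of \cite{CRS} for knots. In Lemma \ref{lem:orbit} we used Cantat's theorem to show that the eigenvalue of the longitude is at most a square, and we know of no substitute for a general knot. Theorem \ref{thm:counter} shows that some such control is needed, since there the stable letter is a tenth power in a larger group.

Finally, Theorem \ref{thm:reducibles} produces Type B characters on a canonical component without listing all of them. Their orders are the only ingredient of $P_M$ which is not read directly from the monodromy.

\begin{qtn}
Which Type B points of $\cV$ lie on the component through $(2,2,2)$?
\end{qtn}

\end{document}
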